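\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}[prop]{Remark}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\I}{\mathbb{I}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Persistence of homogeneous functionals of stable processes, two-sided jumps and the annihilation of a gamma factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a strictly stable L\'evy process of index $\alpha<2$ and positivity parameter $\rho\in(0,1)$. We determine the persistence exponent of the non-Markovian self-similar process obtained by integrating $x^{\beta}\I_{\{x>0\}}-c|x|^{\beta}\I_{\{x<0\}}$ along the path of $X$, for all $c>0$ and $\beta>-\alpha\rho$. In the presence of negative jumps it was known only for the integrated process, $\beta=c=1$. The exponent is given by the unique zero of an explicit function, the survival probability is estimated up to constants, and the law of $X$ at the passage time is identified. For $c=1$, the exponent is independent of $\beta$ if and only if $X$ has no negative jumps. The proof cancels a gamma factor in the Mellin symbol of the generator, which reduces a matrix difference equation to a scalar boundary value problem. The example of the Cauchy process is worked out.
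\end{abstract}

\section{Introduction and main results}

In this paper we find the rate of decay of the tail of the passage time
\begin{equation}\label{eq:T}
T=\inf\{t>0;\: A_t\geq 1\}
\end{equation}
of the process
\begin{equation}\label{eq:A}
A_t=\int_0^t f(X_s)\,ds,\qquad f(x)=x^{\beta}\,\I_{\{x>0\}}-c\,|x|^{\beta}\,\I_{\{x<0\}}.
\end{equation}
Here $c>0$, and $X$ is a strictly stable L\'evy process issued from $0$, with index $\alpha\in(0,2)$ and positivity parameter $\rho=\P(X_1>0)\in(0,1)$. The process $A$ is well defined for $\beta>-(1\wedge\alpha)$. It is self-similar but not Markovian. One says that it has persistence exponent $\theta$ if $\P(T>t)=t^{-\theta+o(1)}$ as $t\to\infty$.

The family \eqref{eq:A} contains the integrated stable process ($\beta=c=1$). For $\beta=0$ it compares the times spent by $X$ in the two half-lines, a type of question known in physics as persistent large deviations \cite{DG}. Few persistence exponents of non-Markovian processes are known exactly, and we refer to the surveys \cite{AS,BMS} for the background.

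For integrated Brownian motion the value $\theta=1/4$ goes back to McKean and Goldman \cite{McK,Gold}. Isozaki \cite{Iso} showed that it persists for other values of $\beta$, and Isozaki and Kotani \cite{IK} found the dependence on $c$. Skew Bessel processes and other Markov processes are treated in \cite{Pro,BBT}. For stable processes with $\alpha>1$ and $c=1$, Simon \cite{Sim} proved a general upper bound on $\P(T>t)$. He showed that it gives the right exponent, $(\alpha-1)/2\alpha$ for every $\beta$, when $X$ has \emph{no negative jumps}. The natural approach to such results is to observe $A$ on the zero set of $X$. It breaks down when $X$ can jump from the positive to the negative half-line, since $A$ can then pass the level $1$ and come back within a single excursion. Answering a question of Shi, Profeta and Simon \cite{PS} proved that
\begin{equation}\label{eq:PS}
\theta=\frac{\rho}{1+\alpha(1-\rho)}\qquad\text{when }\beta=c=1.
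\end{equation}
Their proof uses the fact that $A_t$ is then itself a stable variable. To our knowledge, the exponent has remained unknown for all other pairs $(\beta,c)$ as soon as $X$ has negative jumps.

Our starting point is an idea of Loeffen, Patie and Savov \cite{LPS}. They time-change a self-similar Markov process by the inverse of an independent self-similar clock. This multiplies the Mellin transform of the extinction time by a ratio involving a Bernstein-gamma function \cite{PSa}, and they choose the clock so that this ratio annihilates one of the Wiener-Hopf factors. We perform such a cancellation on the generator of $X$. Because $X$ visits both half-lines, the Mellin transform leads to a $2\times2$ system of difference equations, as it does in \cite{KKPW} for the hitting time of zero. Its matrix is a trigonometric matrix multiplied by a ratio of gamma functions. Once this ratio has been annihilated, the system is equivalent to finding one analytic function in the upper half-plane with prescribed argument on the real line, and this is done by a Cauchy integral. As in \cite{PS}, we then read $\theta$ off the law of $X_T$.

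We now fix the notation. Put $\hat\rho=1-\rho$ and
\[
p=\pi\alpha\rho,\qquad \hat p=\pi\alpha\hat\rho,\qquad \omega=\alpha+\beta.
\]
Then $p,\hat p\in(0,\pi]$, and $X$ has positive (resp.\ negative) jumps if and only if $p<\pi$ (resp.\ $\hat p<\pi$). We normalize $X$ by
\begin{equation}\label{eq:char}
\log\E[e^{i\xi X_1}]=-\xi^{\alpha}e^{i(\hat p-p)/2},\qquad \xi>0.
\end{equation}
We assume throughout that $\beta>-\alpha\rho$, which means that
\[
\eta=\hat p/\omega\in(0,\pi),\qquad\text{and we set }\zeta=e^{i\eta}.
\]
With arguments taken in $[0,\pi]$, define
\begin{equation}\label{eq:Phi}
\Theta(u)=\begin{cases}\arg\big(u^{\omega}-e^{-i\hat p}\big),&u>0,\\[2pt] \arg\big(c|u|^{\omega}+e^{ip}\big),&u<0,\end{cases}
\qquad
\Phi(w)=\exp\left(\frac1\pi\int_{\R}\frac{\Theta(u)}{u-w}\,du\right),\quad \Im w>0.
\end{equation}
The argument of $\Phi$ is the Poisson integral of $\Theta$, so that $\gamma=\arg\Phi(\zeta)$ belongs to $(0,\pi)$. For real $u$ we write $\Phi(u)$ for the boundary value from above. The function that governs the problem is
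\begin{equation}\label{eq:D}
D(z)=\frac{\pi|\Phi(\zeta)|}{\sin\eta}\,\sin(\gamma-\eta z)-\int_0^{\infty}\frac{\Im\Phi(r)\;r^{-z}}{r^2-2r\cos\eta+1}\,dr,\qquad -1-\omega<\Re z<\alpha.
\end{equation}
The annihilating factor is the solution $W$ of
\begin{equation}\label{eq:Wrec}
W(w+1)=\phi(w)W(w),\quad W(1)=1,\qquad\text{where }\phi(w)=\frac{\Gamma(\alpha+\omega w)}{\Gamma(\omega w)},
\end{equation}
that is given for $\Re w>0$ by
\begin{equation}\label{eq:W}
\log W(w)=\int_0^{\infty}\left[\frac{(e^{-wt}-e^{-t})(1-e^{-\alpha t/\omega})}{(1-e^{-t})(1-e^{-t/\omega})}+\alpha(w-1)e^{-t/\omega}\right]\frac{dt}{t}.
\end{equation}
Finally, let $Q(z)=W(-z/\omega)/\Gamma(-z/\omega)$. We shall see that $Q$ extends to an analytic function without zeros on $\{\Re z<1\wedge\alpha\}$. Our first main result is the following.

\begin{theo}\label{thm1}
Let $\alpha\in(0,2)$, $\rho\in(0,1)$, $c>0$ and $\beta>-\alpha\rho$.
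\begin{enumerate}[1)]
\item\label{it1} The function $D$ has exactly one zero $\kappa$ in $(0,\alpha\rho)$, and $D(0)>0>D'(\kappa)$.
\item\label{it2} Almost surely $T<\infty$ and $X_T>0$. For $0\leq\Re z<\kappa$,
\begin{equation}\label{eq:mellin}
\E\left[X_T^{z}\right]=\frac{Q(0)}{Q(z)}\,\frac{D(0)}{D(z)},
\end{equation}
and
\begin{equation}\label{eq:tailX}
\lim_{y\to\infty}y^{\kappa}\,\P(X_T>y)=\frac{Q(0)D(0)}{\kappa\, Q(\kappa)\,|D'(\kappa)|}\in(0,\infty).
\end{equation}
\item\label{it3} The persistence exponent of $A$ is $\theta=\kappa/\alpha$. More precisely, there is $C\geq1$ such that
\[
C^{-1}t^{-\theta}\leq\P(T>t)\leq C\,t^{-\theta}\qquad\text{for all }t\geq1.
\]
\end{enumerate}
\end{theo}

\begin{rem}
The theorem covers all $\beta\geq0$ and part of the negative range. It leaves out the values $-(1\wedge\alpha)<\beta\leq-\alpha\rho$, for which the point $\zeta$ reaches or crosses the negative axis. We also do not prove that $t^{\theta}\P(T>t)$ converges.
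\end{rem}

\begin{rem}
Formula \eqref{eq:mellin} has the product structure found in \cite{LPS}. Write $D=D_1-D_2$ as in \eqref{eq:D}. Both $1/D_1$ and $D_2$ are Mellin transforms of non-negative measures, and $|D_2/D_1|<1$ for $0\leq\Re z<\kappa$. A geometric series then shows that $D(0)/D(z)=\E[V^z]$ for some positive variable $V$. If $\alpha\leq1$, then $\phi$ is a Bernstein function and $W$ is its Bernstein-gamma function. By \cite[Lemma 2.1]{LPS}, $Q(0)/Q(z)=\E[\chi_1^{z/\omega}]$, where $\chi$ is the increasing $1$-self-similar Markov process issued from $0$ that the Lamperti mapping associates with $\phi$. In this case, therefore,
\[
X_T\stackrel{(d)}{=}\chi_1^{1/\omega}\times V
\]
with independent factors. The first factor depends neither on $\rho$ nor on $c$, and the second one determines the tail.
\end{rem}

Our second main result concerns the odd functionals. It shows that the universality in $\beta$ found in \cite{Iso,Sim} is destroyed by any amount of negative jumps.

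\begin{theo}\label{thm2}
Let $c=1$.
\begin{enumerate}[1)]
\item\label{it21} For every $\beta>-\alpha\rho$,
\begin{equation}\label{eq:bounds}
\frac{\rho}{2}\;\leq\;\theta\;\leq\;\frac{\rho}{2}+\frac{(1-\alpha\hat\rho)(\beta+\alpha\rho)}{2\alpha^2\hat\rho},
\end{equation}
and the first inequality is strict if and only if $X$ has negative jumps. Consequently, $\theta$ is independent of $\beta$ if and only if $X$ has no negative jumps.
\item\label{it22} Suppose that $X$ has positive jumps and that $\beta=2k+1$ for an integer $k\geq0$. Define $a_0,\dots,a_{2k}$ by
\[
\sum_{m=0}^{2k}a_mr^m=\prod_{j=1}^{k}\Big(r^2+2r\cos\frac{\hat p+2\pi j}{\omega}+1\Big).
\]
Then $\alpha\theta$ is the only solution $z\in(0,\alpha\rho)$ of the trigonometric equation
\begin{equation}\label{eq:trig}
\sum_{m=0}^{2k}a_m\,\frac{\sin\left(\frac{p}{\omega}(\beta-m+z)-\pi z\right)}{\sin\left(\frac{\pi}{\omega}(\beta-m+z)\right)}=0.
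\end{equation}
\end{enumerate}
\end{theo}

The two exponents previously known for stable processes are recovered as follows.
\begin{itemize}
\item \emph{No negative jumps.} If $\hat p=\pi$, then $\Theta$ vanishes on $(0,\infty)$, so the integral in \eqref{eq:D} disappears and $\kappa=\gamma/\eta$ for every $c$. For $c=1$, \eqref{eq:bounds} gives $\theta=\rho/2=(\alpha-1)/2\alpha$, as in \cite{Sim}.
\item \emph{The integrated process.} For $k=0$, equation \eqref{eq:trig} reduces to $\alpha\rho(1+z)=(1+\alpha)z$, which is \eqref{eq:PS}.
\end{itemize}

The proofs are given in Section \ref{sec:proofs}. We close this section with an example. Let $X$ be the symmetric Cauchy process, so that $\alpha=1$ and $\rho=1/2$, and let $c=1$. By \eqref{eq:bounds}, $\theta>1/4$ for every $\beta$, and $\theta\to1/4$ as $\beta\downarrow-1/2$. For $\beta=1$ we have $\theta=1/3$. For $A_t=\int_0^tX_s^3\,ds$, the exponent is the root in $(0,1/2)$ of
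\[
\frac{\sin\frac{\pi}{8}(3-7z)}{\sin\frac{\pi}{4}(3+z)}-2\sin\frac{\pi}{8}\;\frac{\sin\frac{\pi}{8}(2-7z)}{\sin\frac{\pi}{4}(2+z)}+\frac{\sin\frac{\pi}{8}(1-7z)}{\sin\frac{\pi}{4}(1+z)}=0.
\]
The left-hand side equals $0.043\ldots$ at $z=1/3$ and $-0.039\ldots$ at $z=0.35$. Hence $1/3<\theta<0.35$, and numerically $\theta\approx0.342$.

\section{Proofs}\label{sec:proofs}

The letter $C$ denotes positive constants that may change from line to line, and $u\asymp v$ means $C^{-1}v\leq u\leq Cv$. We write $\int_{(a)}$ for $\frac{1}{2\pi i}\int_{a-i\infty}^{a+i\infty}$. Powers on the closed upper half-plane are defined with the argument in $[0,\pi]$.

The generator of $X$ is denoted by $\Lg$. If $\int|h(x)|(1+|x|)^{-1-\alpha}dx<\infty$, then $\Lg h$ is the distribution $\varphi\mapsto\int h\,\hat\Lg\varphi\,dx$, where $\hat\Lg$ is the generator of $-X$. This makes sense because $\hat\Lg\varphi(x)=O(|x|^{-1-\alpha})$ for $\varphi\in\mathtt C_c^{\infty}(\R)$.

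\subsection{Proof of Theorem \ref{thm1}}

We shall construct homogeneous harmonic functions for the pair $(A,X)$ as Mellin-Barnes integrals. We begin with the annihilating factor.

\begin{lem}\label{lem:W}
The function $Q$ extends to an analytic function without zeros on $\{\Re z<1\wedge\alpha\}$, which is positive for real $z$. On this half-plane the meromorphic function $\Lambda(z)=\Gamma(-z/\omega)Q(z)$ satisfies
\begin{equation}\label{eq:Lrec}
\frac{\Gamma(\alpha-z)}{\Gamma(-z)}\,\Lambda(z)=\Lambda(z-\omega).
\end{equation}
In each closed vertical strip of finite width contained in this half-plane, for $|\Im z|\geq1$,
\begin{equation}\label{eq:Lbound}
|\Lambda(z)|\leq C\,|\Im z|^{C}\,e^{-\frac{\pi\alpha}{2\omega}|\Im z|}.
\end{equation}
\end{lem}

\begin{proof}
The bracket in \eqref{eq:W} is $O(t)$ at $0$ and decays exponentially at infinity. Hence $W$ is analytic and zero-free on $\{\Re w>0\}$, and positive on $(0,\infty)$. After the substitution $t=\omega s$,
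\[
\log W(w+1)-\log W(w)=\int_0^{\infty}\left[\alpha e^{-s}-e^{-\omega ws}\,\frac{1-e^{-\alpha s}}{1-e^{-s}}\right]\frac{ds}{s}.
\]
This equals $\log\phi(w)$ by Malmst\'en's formula for $\log\Gamma$. We obtain \eqref{eq:Wrec}, and hence \eqref{eq:Lrec}, for $\Re z<0$. Equivalently,
\[
Q(z)=\frac{\Gamma(1-z)}{\omega\,\Gamma(\alpha-z)}\,Q(z-\omega).
\]
The factor on the right is analytic and zero-free on $\{\Re z<1\wedge\alpha\}$ and positive for real $z$. Iterating gives the extension of $Q$.

Next, for $a>0$ and $\tau\in\R$,
\[
\log\frac{|W(a+i\tau)|}{W(a)}=-\int_0^{\infty}(1-\cos\tau t)\,\frac{e^{-at}(1-e^{-\alpha t/\omega})}{t(1-e^{-t})(1-e^{-t/\omega})}\,dt.
\]
The last fraction is $\alpha t^{-2}+O(t^{-1}\wedge t^{-2})$, locally uniformly in $a$. The right-hand side is therefore $-\frac{\pi\alpha}{2}|\tau|+O(\log(2+|\tau|))$. This proves \eqref{eq:Lbound} for strips in $\{\Re z<0\}$. The general case follows from \eqref{eq:Lrec} and Stirling's formula.
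\end{proof}

We turn to the boundary value problem, which is of the classical Carleman type \cite{Mus}. The appearance of one pole together with an integral along a cut is similar to the form of the half-line eigenfunctions in \cite{KK}. Write $D_+=D$ and
\begin{equation}\label{eq:Dminus}
D_-(z)=\int_0^{\infty}\frac{\Im\Phi(-r)\;r^{-z}}{r^2+2r\cos\eta+1}\,dr.
\end{equation}
When $p=\pi$, the measure $\Im\Phi(-r)\,dr$ is a point mass, which is specified in the proof below.

\begin{lem}\label{lem:RH}
The functions $D_\pm$ are analytic on the strip $S=\{-1-\omega<\Re z<\alpha\}$ and are $O(e^{\eta|\Im z|})$ on its closed substrips. Moreover $D_-(z)>0$ for real $z\in S$. There is a function $M$ on $(-1,\alpha)$ such that, for $z$ in this interval,
\begin{align}
\Im M(z)&=D_+(z), & \Im\big(e^{i\pi z}M(z)\big)&=D_-(z),\label{eq:ab}\\
\Im\big(e^{i\hat p}M(z)\big)&=D_+(z-\omega), & \Im\big(e^{i\pi z-ip}M(z)\big)&=-c\,D_-(z-\omega).\label{eq:cd}
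\end{align}
\end{lem}

\begin{proof}
Suppose first that $p<\pi$. Then $\Theta$ is smooth on $\R\setminus\{0\}$. It is H\"older continuous on each side of $0$, with $\Theta(0-)=p$ and $\Theta(0+)=\pi-\hat p$. Also $\Theta(u)=O(|u|^{-\omega})$ at infinity, and $u\mapsto\Theta(1/u)$ is H\"older continuous near $0$. By the Plemelj-Privalov theorem \cite{Mus}, $\log\Phi$ extends continuously to $\{\Im w\geq0\}\setminus\{0\}$ with imaginary part $\Theta$ on the real line, and it tends to $0$ at infinity. Subtracting from $\Theta$ a step function with the same jump at $0$, we find
\[
\log|\Phi(w)|=\frac{\Theta(0-)-\Theta(0+)}{\pi}\log|w|+O(1)=(\alpha-1)\log|w|+O(1),\qquad w\to0.
\]
Thus $\Im\Phi(\pm r)$ is $O(r^{\alpha-1})$ at $0$ and $O(r^{-\omega})$ at infinity. It is non-negative, and $\Im\Phi(-r)>0$. The first assertions of the lemma follow.

By the choice of $\Theta$, the products $\Phi(r)(r^{\omega}-e^{i\hat p})$ and $\Phi(-r)(cr^{\omega}+e^{-ip})$ are real for $r>0$. In other words,
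\begin{equation}\label{eq:bc}
\Im\big(e^{i\hat p}\Phi(r)\big)=r^{\omega}\,\Im\Phi(r),\qquad \Im\big(e^{-ip}\Phi(-r)\big)=-c\,r^{\omega}\,\Im\Phi(-r).
\end{equation}
Set
\begin{equation}\label{eq:F}
F(w)=\frac{-w\,\Phi(w)}{(w-\zeta)(w-\bar\zeta)},\qquad M(z)=\int_0^{\infty e^{i\vartheta}}F(w)\,w^{-z-1}\,dw,
\end{equation}
where $\vartheta\in(\eta,\pi)$. We have $|F(w)|\asymp|w|^{\alpha}$ at $0$ and $|F(w)|\asymp|w|^{-1}$ at infinity. So for $-1<z<\alpha$ the integral converges and the ray may be rotated. Moving it to the positive axis, across the pole $\zeta$, gives
\begin{equation}\label{eq:Mplus}
M(z)=\frac{\pi}{\sin\eta}\,\Phi(\zeta)\,e^{-i\eta z}-\int_0^{\infty}\frac{\Phi(r)\,r^{-z}}{r^2-2r\cos\eta+1}\,dr.
\end{equation}
Moving it to the negative axis gives
\begin{equation}\label{eq:Mminus}
e^{i\pi z}M(z)=\int_0^{\infty}F(-r)\,r^{-z-1}\,dr=\int_0^{\infty}\frac{\Phi(-r)\,r^{-z}}{r^2+2r\cos\eta+1}\,dr.
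\end{equation}
Taking imaginary parts yields \eqref{eq:ab}. Now multiply \eqref{eq:Mplus} by $e^{i\hat p}=e^{i\eta\omega}$ and \eqref{eq:Mminus} by $e^{-ip}$. Taking imaginary parts and using \eqref{eq:bc} yields \eqref{eq:cd}.

Suppose finally that $p=\pi$, and put $r_0=c^{-1/\omega}$. On the negative axis $\Theta=\pi\I_{(-r_0,0)}$, so that
\begin{equation}\label{eq:B}
\Phi(w)=\frac{w}{w+r_0}\,B(-w),\qquad\text{where}\quad B(r)=\exp\left(\frac1\pi\int_0^{\infty}\frac{\Theta(u)}{u+r}\,du\right).
\end{equation}
The estimates at $0$ and at infinity, and everything concerning the positive axis, are unchanged. On the negative axis $\Phi$ is real, with a simple pole at $-r_0$. Hence \eqref{eq:Mminus} holds when $\Phi(-r)\,dr$ is read as a real principal value plus $i\pi r_0B(r_0)\delta_{r_0}(dr)$. Accordingly, in \eqref{eq:Dminus} we take $\Im\Phi(-r)\,dr=\pi r_0B(r_0)\delta_{r_0}(dr)$. Then $D_-(z)$ is a positive multiple of $r_0^{-z}$, and the second identity of \eqref{eq:ab} holds. The second identity of \eqref{eq:cd} follows from it, because $e^{-ip}=-1$ and $cD_-(z-\omega)=D_-(z)$.
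\end{proof}

The next lemma contains item \ref{it1}) of the theorem.

\begin{lem}\label{lem:zero}
We have $D_+(0)=D_-(0)>0$. The function $D$ has exactly one zero $\kappa$ in $(0,\alpha\rho)$, with $D>0$ on $[0,\kappa)$ and $D<0$ on $(\kappa,\alpha\rho]$. Moreover $\kappa\leq\gamma/\eta$, $D'(\kappa)<0$, and $D$ has no other zero in the strip $\{0\leq\Re z\leq\kappa\}$.
\end{lem}

\begin{proof}
The first claim is \eqref{eq:ab} at $z=0$. The second identity of \eqref{eq:cd} at $z=\alpha\rho$ gives $D(\alpha\rho)=-cD_-(\alpha\rho-\omega)<0$.

For $z\in[0,\alpha\rho]\subset[0,1]$ we have $\gamma-\eta z\in(-\pi,\pi)$. The integral in \eqref{eq:D} is a non-negative convex function of $z$. Hence $D$ is strictly concave on the part of $[0,\alpha\rho]$ where $z\leq\gamma/\eta$, and negative on the remaining part. This gives the existence and uniqueness of $\kappa$, the signs of $D$, and the bound $\kappa\leq\gamma/\eta$. By concavity, $D'(\kappa)\leq-D(0)/\kappa<0$.

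Finally, let $z=a+i\tau$ with $0\leq a\leq\kappa$ and $\tau\neq0$. Then
\[
|\sin(\gamma-\eta z)|^2=\sin^2(\gamma-\eta a)+\sinh^2(\eta\tau)>\sin^2(\gamma-\eta a),
\]
while the modulus of the integral in \eqref{eq:D} is at most its value at $a$. Therefore $|D(z)|>D(a)\geq0$.
\end{proof}

For $z\in S$ and $x\neq0$, put
\[
U_z(x)=D_+(z)\,x^{z}\,\I_{\{x>0\}}+D_-(z)\,|x|^{z}\,\I_{\{x<0\}},
\]
and let $U_z(0)=0$. Note that $U_0(x)=D(0)$ for every $x\neq0$. The following identity expresses the annihilation of the gamma factor.

\begin{lem}\label{lem:LU}
For $\max(\alpha-1,0)<\Re z<1\wedge\alpha$, in the sense of distributions on $\R$,
\begin{equation}\label{eq:LU}
\Lg\big(\Lambda(z)U_z\big)=-f\,\Lambda(z-\omega)\,U_{z-\omega}.
\end{equation}
\end{lem}

\begin{proof}
For $\varepsilon>0$ and $\Re z<0$ we have
\[
(x+i\varepsilon)^z=\frac{e^{i\pi z/2}}{\Gamma(-z)}\int_0^{\infty}e^{i\xi(x+i\varepsilon)}\,\xi^{-z-1}\,d\xi.
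\]
By \eqref{eq:char} and $p+\hat p=\pi\alpha$, it follows that
\begin{equation}\label{eq:Lpower}
\Lg(x+i\varepsilon)^z=-e^{i\hat p}\,\frac{\Gamma(\alpha-z)}{\Gamma(-z)}\,(x+i\varepsilon)^{z-\alpha}.
\end{equation}
Both sides are analytic in $z$ for $\Re z<\alpha$, so the identity holds on this half-plane. For $z$ as in the statement, $|x|^{\Re z-\alpha}$ is locally integrable. We may then let $\varepsilon\downarrow0$ in \eqref{eq:Lpower} in the sense of distributions.

Let $z$ be real. By \eqref{eq:ab}, $U_z(x)=\Im\big(M(z)(x+i0)^z\big)$. As $\Lg$ is a real operator,
\[
\Lg U_z(x)=-\frac{\Gamma(\alpha-z)}{\Gamma(-z)}\,\Im\big(e^{i\hat p}M(z)(x+i0)^{z-\alpha}\big).
\]
By \eqref{eq:cd}, the last imaginary part equals $D_+(z-\omega)x^{z-\alpha}$ for $x>0$ and $-cD_-(z-\omega)|x|^{z-\alpha}$ for $x<0$. In both cases it equals $f(x)U_{z-\omega}(x)$. Together with \eqref{eq:Lrec}, this proves \eqref{eq:LU} for real $z$. When tested against a function of $\mathtt C_c^{\infty}(\R)$, both sides of \eqref{eq:LU} are analytic in $z$, and the general case follows.
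\end{proof}

Since $\omega>\alpha\hat\rho\geq\max(\alpha-1,0)$ and $\alpha<2$, we can fix $\sigma$ with
\[
\max(\alpha-1,0)<\sigma<\min(1,\alpha,\omega).
\]
For $|\Re\nu|<\sigma/3$, $b>0$ and $x\in\R$, define
\begin{equation}\label{eq:H}
H_\nu(b,x)=Q(0)D(0)\,b^{\nu/\omega}+K_\nu\int_{(\sigma)}\Lambda(z)\,U_z(x)\,g_z(b)\,dz,
\end{equation}
where
\[
g_z(b)=\Gamma\Big(\frac{z-\nu}{\omega}\Big)\,b^{(\nu-z)/\omega},\qquad K_\nu=\frac{1}{\omega\,\Gamma(-\nu/\omega)}.
\]
Let $\mathcal S=([0,\infty)\times\R)\setminus\{(0,0)\}$ and $\|(b,x)\|=b^{1/\omega}+|x|$.

\begin{prop}\label{prop:H}
\begin{enumerate}[1)]
\item The functions $H_\nu$ and $\partial_bH_\nu$ are continuous on $(0,\infty)\times\R$ and are $O(1+|x|^{\sigma})$, locally uniformly in $b$. For each $b>0$, in the sense of distributions in $x$,
\begin{equation}\label{eq:harm}
\Lg H_\nu=f\,\partial_bH_\nu.
\end{equation}
\item The function $H_\nu$ extends continuously to $\mathcal S$, with $H_\nu(0,x)=Q(\nu)U_\nu(x)$. It satisfies $H_\nu(r^{\omega}b,rx)=r^{\nu}H_\nu(b,x)$ for $r>0$.
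\item If $\nu\in i\R$, then $H_\nu$ is bounded on $\mathcal S$. There is $\delta\in(0,\sigma/3)$ such that $H_{\pm\delta}(b,x)\asymp\|(b,x)\|^{\pm\delta}$ on $\mathcal S$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:Lbound}, Lemma \ref{lem:RH} and Stirling's formula, the integrand in \eqref{eq:H} is at most a power of $|\Im z|$ times
\[
\exp\left(-\frac{\pi}{\omega}\Big(\frac{1+\alpha}{2}-\alpha\hat\rho\Big)|\Im z|\right)|x|^{\Re z}\,b^{\Re(\nu-z)/\omega}
\]
for large $|\Im z|$. This bound is uniform on the strips used below, and locally uniform in $\nu$. Since $\alpha\hat\rho\leq1$ and $\alpha\hat\rho<\alpha$, we have $\alpha\hat\rho<(1+\alpha)/2$, so the decay is exponential. This justifies the differentiations, the uses of Fubini's theorem and the contour shifts that follow. It also gives the continuity and growth statements of item 1). We shall use that the only pole of $\Lambda$ in $\{\Re z\leq\sigma\}$ is $z=0$, with residue $-\omega Q(0)$.

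Since $g_z'=-g_{z+\omega}$,
\[
\partial_bH_\nu(b,x)=\frac{\nu}{\omega}Q(0)D(0)\,b^{\nu/\omega-1}-K_\nu\int_{(\sigma)}\Lambda(z)U_z(x)g_{z+\omega}(b)\,dz.
\]
For $x\neq0$, shift the contour to $\Re z=\sigma-\omega$. Only the pole $z=0$ is crossed. Its contribution is $K_\nu\,\omega Q(0)D(0)g_\omega(b)=-\frac{\nu}{\omega}Q(0)D(0)b^{\nu/\omega-1}$, which cancels the first term. Thus
\[
\partial_bH_\nu(b,x)=-K_\nu\int_{(\sigma)}\Lambda(z-\omega)\,U_{z-\omega}(x)\,g_z(b)\,dz.
\]
On the other hand, $\Lg$ annihilates constants. Applying \eqref{eq:LU} under the integral sign in \eqref{eq:H} now gives \eqref{eq:harm}.

The homogeneity is clear from \eqref{eq:H}. For $x\neq0$ and $\nu\neq0$, shift the contour in \eqref{eq:H} to $\Re z=-2\sigma/3$. The poles crossed are $z=0$ and $z=\nu$. The first one cancels the term $Q(0)D(0)b^{\nu/\omega}$, and we obtain
\begin{equation}\label{eq:H2}
H_\nu(b,x)=Q(\nu)U_\nu(x)+K_\nu\int_{(-2\sigma/3)}\Lambda(z)\,U_z(x)\,g_z(b)\,dz.
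\end{equation}
This also holds for $\nu=0$, because $K_0=0$. The last integral is $O\big(|x|^{-2\sigma/3}b^{(\Re\nu+2\sigma/3)/\omega}\big)$ and tends to $0$ as $b\to0$. This proves item 2).

Formulas \eqref{eq:H} and \eqref{eq:H2} show that $H_\nu(b,x)$ is jointly continuous in $\nu$ and $(b,x)\in\mathcal S$. It is real for real $\nu$, and $H_0\equiv Q(0)D(0)>0$. Item 3) follows by homogeneity, since $\{(b,x)\in\mathcal S;\:\|(b,x)\|=1\}$ is compact.
\end{proof}

For $b>0$ and $x\in\R$, let $\P_{b,x}$ be the law of the strong Markov process $Z=(Y,X)$, where $X_0=x$ and $Y_t=b-A_t$. Under this law we put $T=\inf\{t>0;\:Y_t=0\}$. The setting of the theorem corresponds to $\P=\P_{1,0}$.

\begin{prop}\label{prop:stop}
Under $\P_{b,x}$, almost surely, $T<\infty$ and $X_T=X_{T-}>0$. Moreover,
\begin{equation}\label{eq:stop}
Q(\nu)D(\nu)\,\E_{b,x}\big[X_T^{\nu}\big]=H_\nu(b,x)\qquad\text{for }\nu\in i\R,
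\end{equation}
and, with a constant independent of $(b,x)$,
\begin{equation}\label{eq:neg}
\E_{b,x}\big[X_T^{-\delta}\big]\leq C\,\|(b,x)\|^{-\delta}.
\end{equation}
\end{prop}

\begin{proof}
For large $n$, let $T_n=n\wedge\inf\{t\geq0;\:Y_t\notin(1/n,n)\text{ or }|X_t|\geq n\}$. Then $T_n<T$ and $T_n\uparrow T$. We first show that $H_\nu(Z_{t\wedge T_n})$ is a martingale whenever $|\Re\nu|<\sigma/3$.

Let $\varrho_\varepsilon$ be a standard compactly supported mollifier, and let $H^\varepsilon=H_\nu*\varrho_\varepsilon$, the convolution being in $x$. This function is $\mathtt C^1$ in $b$, smooth in $x$, and $O(1+|x|^{\sigma})$ with $\sigma<\alpha$. By It\^o's formula and \eqref{eq:harm}, the process
\[
H^\varepsilon(Z_{t\wedge T_n})-\int_0^{t\wedge T_n}E^\varepsilon(Z_s)\,ds,\qquad\text{where } E^\varepsilon=(f\,\partial_bH_\nu)*\varrho_\varepsilon-f\,\partial_bH^\varepsilon,
\]
is a martingale. As $\varepsilon\to0$, $E^\varepsilon(b,x)\to0$ for $x\neq0$. On $[1/n,n]\times[-n,n]$ we have $|E^\varepsilon(b,x)|\leq C(1+|x|^{\beta\wedge0})$, uniformly in $\varepsilon\leq1$. Since the density of $X_s$ is bounded by $Cs^{-1/\alpha}$ and $\beta>-(1\wedge\alpha)$,
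\[
\E_{b,x}\int_0^n|X_s|^{\beta\wedge0}\,ds\leq C\int_0^ns^{(\beta\wedge0)/\alpha}\,ds<\infty.
\]
Also $\E_{b,x}[\sup_{s\leq n}|X_s|^{\sigma}]<\infty$. The martingale property of $H_\nu(Z_{t\wedge T_n})$ follows by dominated convergence.

Apply Doob's inequality to the positive martingales $H_{\pm\delta}(Z_{t\wedge T_n})$ and let $n\to\infty$. By item 3) of Proposition \ref{prop:H}, almost surely
\[
0<\inf_{t<T}\|Z_t\|\leq\sup_{t<T}\|Z_t\|<\infty.
\]
Since $X$ is unbounded on $[0,\infty)$, the upper bound gives $T<\infty$. Since $Y_T=0$, the lower bound gives $X_{T-}\neq0$. If $X_{T-}$ were negative, then $Y$ would increase just before $T$, which is impossible. Hence $X_{T-}>0$. As $T_n<T$ and $T_n\uparrow T$, the quasi-left-continuity of $X$ shows that $X_T=X_{T-}$.

Consequently $H_\nu(Z_{T_n})\to Q(\nu)D(\nu)X_T^{\nu}$ almost surely. For $\nu\in i\R$, bounded convergence gives \eqref{eq:stop}. For $\nu=-\delta$, Fatou's lemma gives \eqref{eq:neg}.
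\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm1}}

Let $m(z)$ be the right-hand side of \eqref{eq:mellin}. By Lemmas \ref{lem:W} and \ref{lem:zero}, $m$ is analytic in a neighbourhood of the strip $\{0\leq\Re z\leq\kappa\}$, except for a simple pole at $\kappa$. Near this pole,
\[
m(z)\sim\frac{K}{\kappa-z},\qquad K=\frac{Q(0)D(0)}{Q(\kappa)|D'(\kappa)|}>0.
\]
Since $H_\nu(1,0)=Q(0)D(0)$, formula \eqref{eq:stop} shows that $\E[X_T^z]=m(z)$ for $z\in i\R$. A characteristic function that is analytic at $0$ is represented by its integral in a strip, and the points where the boundary of this strip meets the imaginary axis are singular \cite[Theorem 7.1.1]{Luk}. Applied to $\log X_T$, this shows that $\E[X_T^z]$ converges for $0\leq\Re z<\kappa$ and equals $m(z)$. This is \eqref{eq:mellin}.

For \eqref{eq:tailX} we use the Wiener-Ikehara theorem \cite[Chapter III]{Kor}. It states that if $G$ is non-decreasing, if $\int_0^\infty e^{-su}dG(u)$ converges for $\Re s>1$, and if its difference with $K/(s-1)$ extends continuously to $\Re s\geq1$, then $G(u)\sim Ke^{u}$. Take $G(u)=\E[X_T^{\kappa+1};\,1<X_T\leq e^u]$. With $z=\kappa+1-s$, its transform is $\E[X_T^z;X_T>1]$. For $0<\Re z<\kappa$ this equals $m(z)-\E[X_T^z;X_T\leq1]$, and the last term is analytic on $\{\Re z>0\}$. So the theorem applies. An integration by parts then gives
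\[
\P(X_T>y)=\int_{(\log y,\infty)}e^{-(\kappa+1)u}\,dG(u)\sim\frac{K}{\kappa}\,y^{-\kappa},
\]
and item \ref{it2}) is proved.

It remains to prove item \ref{it3}). For $R\geq1$ put
\[
\tau_R=\inf\{t>0;\:|X_t|>R\},\qquad u(R)=\P(\tau_R<T),\qquad v(R)=\E[T\wedge\tau_R].
\]
Since $X_T=X_{T-}$, we have $u(R)\geq\P(X_T>R)$. By \eqref{eq:neg} and Markov's inequality, there is $\varepsilon_0>0$ such that $\P_{b,x}(X_T>\varepsilon_0\|(b,x)\|)\geq1/2$ for all $(b,x)$. The strong Markov property at $\tau_R$ then gives $u(R)\leq2\,\P(X_T>\varepsilon_0R)$. By \eqref{eq:tailX},
\begin{equation}\label{eq:u}
u(R)\asymp R^{-\kappa}.
\end{equation}

We compare $u$ and $v$ by the argument of Pruitt \cite{Pru}. A jump of modulus greater than $2R$ in the interval $(0,T\wedge\tau_R]$ can occur only at time $\tau_R$. It forces $\tau_R<T$, because $X$ does not jump at $T$. Such jumps occur at a rate proportional to $R^{-\alpha}$, so the compensation formula gives $R^{-\alpha}v(R)\leq Cu(R)$. Conversely, let $h$ be smooth, with $0\leq h\leq1$, $h(0)=0$, and $h=1$ outside $(-1,1)$. Dynkin's formula and scaling give
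\[
u(R)\leq\E\big[h(X_{T\wedge\tau_R}/R)\big]\leq R^{-\alpha}\|\Lg h\|_\infty\,v(R).
\]
Therefore
\begin{equation}\label{eq:v}
v(R)\asymp R^{\alpha-\kappa}.
\end{equation}

Let $t\geq1$. We have $\P(T>t)\leq u(R)+v(R)/t$. Choosing $R=t^{1/\alpha}$ gives the upper bound $\P(T>t)\leq Ct^{-\theta}$. Since $\theta<\rho<1$, it follows that $\E[T\wedge t]\leq Ct^{1-\theta}$.

For the lower bound, note that the mean exit time of $X$ from $[-R,R]$ is at most $CR^{\alpha}$ from any starting point. The Markov property at time $t$ thus gives
\[
v(R)\leq\E[T\wedge t]+CR^{\alpha}\,\P(T>t).
\]
Take $R^{\alpha}=Lt$ with $L\geq1$. By \eqref{eq:v},
\[
C^{-1}(Lt)^{1-\theta}\leq Ct^{1-\theta}+CLt\,\P(T>t),
\]
where $C$ depends neither on $L$ nor on $t$. Fixing $L$ large enough gives the lower bound and completes the proof. \qed

\subsection{Proof of Theorem \ref{thm2}}

When $c=1$, we have for almost every $u>0$
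\begin{equation}\label{eq:sym}
\Theta(-u)+\Theta(-1/u)=p,\qquad\Theta(u)+\Theta(1/u)=\pi-\hat p.
\end{equation}
The harmonic measure of the upper half-plane seen from $\zeta$ is invariant under $u\mapsto1/u$. It gives mass $\eta/\pi$ to the negative axis. As $\gamma$ is the integral of $\Theta$ against this measure,
\[
\gamma=\frac{p}{2}\cdot\frac{\eta}{\pi}+\frac{\pi-\hat p}{2}\cdot\frac{\pi-\eta}{\pi}.
\]
Since $(\pi-\eta)/\eta=(\beta+\alpha\rho)/(\alpha\hat\rho)$, the inequality $\kappa\leq\gamma/\eta$ of Lemma \ref{lem:zero} is the upper bound in \eqref{eq:bounds}.

For the lower bound, write $\Phi(w)=\Psi(w)B(-w)$, with $B$ as in \eqref{eq:B} and
\[
\Psi(w)=\exp\left(-\frac1\pi\int_0^{\infty}\frac{\Theta(-u)}{u+w}\,du\right),\qquad w\notin(-\infty,0].
\]
For $w>0$, the signed measure $\big(\frac{1}{u+1/w}-\frac{1}{u+w}\big)du$ on $(0,\infty)$ is invariant under $u\mapsto1/u$ and has total mass $2\log w$. By \eqref{eq:sym}, $\Psi(w)=w^{\alpha\rho}\Psi(1/w)$. By analytic continuation, $r^{-\alpha\rho/2}|\Psi(-r)|$ is invariant under $r\mapsto1/r$. Hence the function
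\[
J(r)=r^{-\alpha\rho/2}\,|\Psi(-r)|\,\sin\Big(\Theta(-r)-\frac p2\Big)
\]
satisfies $J(1/r)=-J(r)$, and it is positive on $(0,1)$. By \eqref{eq:ab} and \eqref{eq:Mminus},
\[
D\Big(\frac{\alpha\rho}{2}\Big)=\int_0^{\infty}\frac{J(r)B(r)}{r^2+2r\cos\eta+1}\,dr=\int_0^1\frac{J(r)\big(B(r)-B(1/r)\big)}{r^2+2r\cos\eta+1}\,dr.
\]
When $p=\pi$, the first integral is a principal value at $r=1$. The point mass does not contribute, since it is multiplied by $\Im(ie^{-ip/2})=0$. Now $B$ is strictly decreasing if $\hat p<\pi$, and constant if $\hat p=\pi$. By Lemma \ref{lem:zero}, $\kappa>\alpha\rho/2$ in the first case and $\kappa=\alpha\rho/2$ in the second.

If $X$ has negative jumps, we thus have $\theta>\rho/2$ for every $\beta$, whereas $\theta\to\rho/2$ as $\beta\downarrow-\alpha\rho$ by the upper bound. So $\theta$ is not constant in $\beta$. This proves item \ref{it21}).

For item \ref{it22}), let $\zeta_j=e^{i(\hat p+2\pi j)/\omega}$. Since $\omega=\alpha+2k+1$ and $\alpha\rho<1$, the zeros of $e^{i\hat p}-w^{\omega}$ in the closed upper half-plane are exactly $\zeta_0=\zeta,\zeta_1,\dots,\zeta_k$. They are simple and not real. Put
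\[
\tilde F(w)=\frac{w^{\alpha}}{e^{i\hat p}-w^{\omega}}\prod_{j=1}^k(w-\zeta_j)(w-\bar\zeta_j).
\]
The only pole of $\tilde F$ in the closed upper half-plane is $\zeta$. We have $|\tilde F(w)|\asymp|w|^{\alpha}$ at $0$ and $|\tilde F(w)|\asymp|w|^{-1}$ at infinity. For $r>0$, the product $\tilde F(r)(r^{\omega}-e^{i\hat p})$ is real. Since $\beta$ is odd,
\[
\tilde F(-r)=\frac{r^{\alpha}}{e^{-ip}+r^{\omega}}\sum_{m=0}^{2k}a_mr^m.
\]
Comparing with \eqref{eq:bc} and \eqref{eq:F}, we see that $\tilde F/F$ is bounded and analytic in the upper half-plane, and continuous and real on $\R\setminus\{0\}$. By Schwarz reflection and Liouville's theorem, it is a non-zero real constant. Finally, for $0<s<\omega$,
\[
\int_0^{\infty}\frac{r^{s-1}}{e^{-ip}+r^{\omega}}\,dr=\frac{\pi}{\omega}\,\frac{e^{ip(1-s/\omega)}}{\sin(\pi s/\omega)}.
\]
We use this with $s=\alpha+m-z$, so that $1-s/\omega=(\beta-m+z)/\omega$. By \eqref{eq:ab} and \eqref{eq:Mminus}, $D(z)$ is a non-zero constant multiple of the left-hand side of \eqref{eq:trig} on $(0,\alpha\rho)$. The claim now follows from Theorem \ref{thm1}. \qed

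\end{document}
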